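\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A smoothed form of Babai's conjecture for special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an irreducible subset of $G=\SL_n(q)$ and let $z_1,\dots,z_k\in G$ be arbitrary, where $k\ge C\log\log(8q)$. Multiply each $z_i$ by a random transvection. We show that almost surely the resulting elements, together with $S$, give a Cayley graph of diameter $(\log|G|)^{O(1)}$ provided only that they generate $G$. If $q$ is bounded and $S$ generates $G$, it is enough to perturb two elements, by matrices of bounded rank. For $k\ge C\log\log|G|$ the set $S$ is not needed.
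\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a subset $X$ of a finite group $G$, let $B_X(\ell)$ be the set of products of at most $\ell$ elements of $X\cup X^{-1}$. If $X$ generates $G$, the least $\ell$ with $B_X(\ell)=G$ is the diameter of the Cayley graph $\Cay(G,X)$. Babai's conjecture~\cite{BS} is the assertion that
\[
  \diam\Cay(G,X)\le(\log|G|)^{O(1)}
\]
for every generating set of every nonabelian finite simple group. It is a theorem for groups of Lie type of bounded rank \cite{Hel,BGT,PS}. For the alternating groups, and for the model high-rank family $\SL_n(q)$, the literature provides
\begin{align*}
  \diam\Cay(A_n,X)&\le\exp O((\log n)^4\log\log n) &&\text{(\cite{HS})};\\
  \diam\Cay(\SL_n(q),X)&\le q^{O(n(\log n)^2)} &&\text{(\cite{HMPQ})}.
\end{align*}

Call $\rank(g-1)$ the \emph{degree} of $g\in\SL_n(q)$. Pyber has suggested dividing the problem for $\SL_n(q)$ into three tasks (see \cite{Hal,EJ}), each to be done with words of length $(\log|G|)^{O(1)}$.
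\begin{enumerate}
  \item Reach a nontrivial element of degree at most $(1-\eps)n$.
  \item Pass from there to a transvection.
  \item Pass from a transvection to the whole group.
\end{enumerate}
The third task was completed by Halasi, Garonzi--Halasi--Somlai and Eberhard \cite{Hal,GHS,Ebe}. Jezernik and Mi\v{s}\v{c}i\v{c}~\cite{JM} have done the second for elements of bounded degree. For generators chosen uniformly at random, Eberhard and Jezernik~\cite{EJ} did the first two. They reach a transvection with a word of length $n^{O(\log q)}$ in three generators, or of length $q^2n^{O(1)}$ in $q^C$ generators.

The conjecture, however, is about generators chosen by an adversary, and a theorem about uniform generators says nothing about the vicinity of any particular tuple. There are only $q^{O(kn)}$ $k$-tuples whose entries differ from those of a given one in bounded rank. A whole neighbourhood of this kind fits easily inside the exceptional set of such a theorem.

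In this paper we let the adversary choose the generators, and then we disturb some of them as little as the group allows, namely by a transvection. This is the point of view of smoothed analysis \cite{ST}; see \cite{KRS} for the diameter of randomly perturbed graphs. We show that the disturbance is enough to carry out the first two tasks.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ with the following property. Let $G=\SL_n(q)$, and let $S\subseteq G$ either act irreducibly on $\F_q^n$ or contain a matrix whose minimal polynomial has degree at least $n/2$. Let $z_1,\dots,z_k\in G$ be arbitrary, where $k\ge C\log\log(8q)$, let $t_1,\dots,t_k$ be independent random transvections, and put
\[
  X=S\cup\{z_1t_1,\dots,z_kt_k\}.
\]
Then with probability $1-o(1)$ as $|G|\to\infty$, uniformly in $S$ and the $z_i$, either $\langle X\rangle\neq G$ or
\[
  \diam\Cay(G,X)\le(\log|G|)^C.
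\]
If $n>C$ and $\log q\le n^{1/3}$, then $B_X(n^C)$ contains a transvection with probability at least $1-e^{-cn/\log q}$.
\end{theorem}

For $\SL_n(2)$, or over any fixed field, the number of perturbed generators is thus a constant. The set $S$ may consist of a single matrix, such as a regular unipotent element. The alternative $\langle X\rangle\ne G$ is of course void if $S$ generates $G$, but in general it is needed: if $S$ and the $z_i$ fix a nonzero vector, then so does $X$ with probability about $q^{-k}$. Taking all the generators uniformly random, we see in particular that the $q^C$ generators of \cite{EJ} can be replaced by $C\log\log(8q)$ in the case of $\SL_n(q)$.

When $S$ generates $G$ we can make do with two perturbed generators, if we allow one of the perturbations to have bounded rank rather than rank one. Random perturbations of rank $r$ are defined in Subsection~\ref{sub:noise}.

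\begin{theorem}\label{thm:two}
There are absolute constants $r,c,C>0$ with the following property. Let $G=\SL_n(q)$, where $n>C$ and $\log q\le cn$. Let $S$ be any generating set of $G$ and let $z_1,z_2\in G$ be arbitrary. Let $t_1$ be a random perturbation of rank $r$ and let $t_2$ be an independent random transvection. Then with probability at least $1-q^{-cn}$,
\[
  \diam\Cay(G,S\cup\{z_1t_1,z_2t_2\})\le n^{C\log q}.
\]
\end{theorem}

With more generators, no hypothesis at all is required.

\begin{theorem}\label{thm:all}
There are constants $c,C>0$ with the following property. Let $G=\SL_n(q)$, let $S\subseteq G$ be arbitrary (possibly empty), and let $z_1,\dots,z_k\in G$ be arbitrary, where $k\ge C\log\log|G|$. Define $X$ as in Theorem~\ref{thm:main}. Then with probability at least $1-e^{-ck}$, either $\langle X\rangle\ne G$ or $\diam\Cay(G,X)\le(\log|G|)^C$.
\end{theorem}

These theorems fall short of Babai's conjecture itself. They show that, in the stated ranges, counterexamples are sparse in every small neighbourhood, but they cannot certify an individual generating set. They do not apply to generating pairs, and we treat only the linear groups.

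The main idea is to evaluate one word at two neighbouring tuples. If a word involves $z$ exactly $m$ times, then replacing $z$ by $zt$ multiplies its value by a product of $m$ conjugates of $t$. For $m$ up to a small multiple of $n$, this product remembers a great deal about the word. So the two tuples cannot both have small balls. This is a deterministic statement (Proposition~\ref{prop:compare}), and it implies that among all perturbations of $z$ very few have small balls. The transvection $t$ is only used for comparison, and need not be a short word in either tuple. The conjugates of $t$ play the part that lamps play in lower bounds for the growth and entropy of permutational wreath products, as in Bartholdi--Erschler~\cite{BE} and Amir--Vir\'ag~\cite{AV}. The construction of the transvection in Theorem~\ref{thm:main} uses neither character theory nor the classification of finite simple groups.

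\subsection*{Reader's guide}
Section~\ref{sec:prelim} sets up the rank metric and the perturbations, and states the three results that we quote. In Section~\ref{sec:escape} we show that, for an arbitrary set of generators, a random walk of polynomial length does not concentrate a vector on any subspace. Section~\ref{sec:compare} contains the comparison argument. Two applications of it give a ball of size $\exp(cn^2/\log q)$. In Section~\ref{sec:minimal} we show that each further perturbed generator either raises the size of the ball to a power or produces an element of small degree. Section~\ref{sec:two} contains the more economical argument needed for two generators. The theorems are deduced in Section~\ref{sec:diameter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $G=\SL_n(q)$ with $n\ge2$. The module $V=\F_q^n$ consists of column vectors and its dual $V^*$ of row vectors. For $u\in V$ put $u^\perp=\{\phi\in V^*:\phi u=0\}$. Logarithms are natural. The letters $c,C$ and all implied constants denote positive absolute constants, which may change from line to line.

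\subsection{The rank metric}
The function $d(g,h)=\rank(g-h)$ is a metric on $G$, invariant under left and right multiplication and under inversion. An \emph{$r$-code} is a subset of $G$ whose distinct elements are at distance at least $r$. Following \cite{EJ}, we write
\[
  \deg g=d(g,1),\qquad \supp g=\min_{\lambda\in\overline{\F}_q}\rank(g-\lambda).
\]

\subsection{Perturbations}\label{sub:noise}
For $\phi u=0$ let $t_{u,\phi}=1+u\phi$. This is a transvection unless $u$ or $\phi$ is zero, and
\[
  t_{u,\phi}t_{u,\psi}=t_{u,\phi+\psi},\qquad t_{u,\phi}t_{v,\phi}=t_{u+v,\phi}.
\]
A \emph{random perturbation of rank $r$} is an element $1+A$, where $U$ is a uniformly random $r$-dimensional subspace of $V$ and $A$ is uniform in $\Hom(V/U,U)$. For $r=1$ we call it a \emph{random transvection}. It equals $1$ with probability $q^{1-n}$, and is otherwise uniform among transvections. It can be sampled as $t_{u,\phi}$ with $u\neq0$ uniform and $\phi\in u^\perp$ uniform. Equivalently, we may take $\phi\ne0$ uniform and $u\in\ker\phi$ uniform.

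The next lemma converts a statement about pairs of neighbours into a statement about almost all of them.

\begin{lemma}\label{lem:sym}
Let $u\neq0$, $E\subseteq u^\perp$ and $\mathcal G\subseteq G$. Suppose that for all $z\in G$ and $\phi\in u^\perp\setminus E$, at least one of $z$ and $zt_{u,\phi}$ lies in $\mathcal G$. Then for each $z\in G$ there are at most $|E|$ elements $\phi\in u^\perp$ with $zt_{u,\phi}\notin\mathcal G$.
\end{lemma}
\begin{proof}
If $\phi_0$ is one such element, then every other lies in $\phi_0+E$.
\end{proof}

\subsection{Words in a perturbed generator}
Given $g_1,\dots,g_m\in G$ and $z\in G$, we write
\begin{equation}\label{eq:word}
  w_0(z)=1,\qquad w_i(z)=zg_i\cdots zg_2\,zg_1,\qquad p_i=g_iw_{i-1}(z).
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $t=t_{u,\phi}$, and put $u_i=p_i^{-1}u$, $\phi_i=\phi p_i$ and $R=w_m(z)^{-1}w_m(zt)$.
\begin{enumerate}[(a)]
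  \item We have $R=(1+u_m\phi_m)\cdots(1+u_1\phi_1)$.
  \item If $u_1,\dots,u_m$ are linearly independent, then the row space of $R-1$ is $\spn\{\phi_1,\dots,\phi_m\}$.
  \item If $\phi_1,\dots,\phi_m$ are linearly independent, then they and $R$ together determine $u_1,\dots,u_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_i=w_i(z)^{-1}w_i(zt)$. Then
\[
  w_i(zt)=ztp_iR_{i-1}=w_i(z)(p_i^{-1}tp_i)R_{i-1},
\]
so $R_i=(1+u_i\phi_i)R_{i-1}$. This proves (a). It follows that $R-1=\sum_iu_i(\phi_iR_{i-1})$, and by induction $\phi_iR_{i-1}\in\phi_i+\spn\{\phi_1,\dots,\phi_{i-1}\}$. This proves (b). For (c), choose vectors $e_j$ with $\phi_ie_j=\delta_{ij}$. Then
\[
  Re_j=(1+u_m\phi_m)\cdots(1+u_{j+1}\phi_{j+1})(e_j+u_j),
\]
which determines $u_j$ by downward induction on $j$.
\end{proof}

\subsection{Quoted results}

\begin{theorem}[{\cite[Theorem~1.2]{Ebe}, after \cite{Hal,GHS}}]\label{thm:tv}
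If a generating set $X$ of $G$ contains a transvection, then $\diam\Cay(G,X)\le(n\log 2q)^{O(1)}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{JM}}]\label{thm:jm}
The same bound holds if $X$ contains a nontrivial element of degree at most $4$.
\end{theorem}

\begin{theorem}[Evra--Kindler--Lifshitz~\cite{EKL}]\label{thm:ekl}
There is an absolute constant $C_0$ such that, if $A\subseteq G$ has density $\alpha>0$, then $AA^{-1}AA^{-1}$ contains a conjugate of a block-diagonally embedded subgroup $\SL_j(q)$ whose density in $G$ is at least $\alpha^{C_0}$.
\end{theorem}

Theorem~\ref{thm:jm} is used only for Theorem~\ref{thm:all}, and through it for the case of Theorem~\ref{thm:main} in which $n$ is bounded or $\log q>n^{1/3}$. Theorem~\ref{thm:ekl} is used only for Theorem~\ref{thm:two}.

\section{Escaping from subspaces}\label{sec:escape}

It is easy to move a vector out of a given subspace with a short word. We need one distribution on short words that does this with high probability for all vectors and subspaces at once. The following lemma is a finite version of Furstenberg's observation~\cite{Fur} that a stationary measure of an irreducible group gives no mass to proper subspaces. The use of entropy to obtain an almost invariant measure goes back to Kaimanovich and Vershik~\cite{KV}.

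Given $S\subseteq G$ and a vector $v$ in a $G$-module $M$, let $M_v$ be the $\langle S\rangle$-submodule generated by $v$.

\begin{lemma}\label{lem:escape}
Let $S\subseteq G$, let $N\ge n$ be an integer, and let $M$ be an $\F_q[G]$-module of dimension at most $N$. There is a symmetric probability measure $\nu$ on $B_S(6N^{10}\log q)$ such that, for every nonzero $v\in M$ and every subspace $W\le M$,
\[
  \nu\{h:hv\in W\}\le\frac{\dim W+1}{\dim M_v}.
\]
The same $\nu$ satisfies the corresponding bound for the dual module $M^*$.
\end{lemma}
\begin{proof}
Discarding elements of $S$ without changing its linear span in $\End(M)$, we may assume $|S|\le N^2$. Let $\mu$ be uniform on $\Sigma=S\cup S^{-1}\cup\{1\}$, so that $|\Sigma|\le3N^2$. The Shannon entropies $H(\mu^{*T})$ lie between $0$ and $N^2\log q$. Hence there is some $T\le6N^{10}\log q$ such that $\nu=\mu^{*T}$ satisfies
\[
  \frac1{|\Sigma|}\sum_{s\in\Sigma}D(s\nu\,\|\,\mu*\nu)=H(\mu*\nu)-H(\nu)\le\frac1{6N^8},
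\]
where $D$ is relative entropy. By Pinsker's inequality, each $s\nu$ is within $\frac12N^{-3}$ of $\mu*\nu$ in total variation. This includes $s=1$, so
\begin{equation}\label{eq:inv}
  \|g\nu-\nu\|_{\mathrm{TV}}\le N^{-2}\qquad(g\in B_S(N)).
\end{equation}

Fix $v\neq0$. For subspaces $W\le M_v$ define
\[
  f(W)=\nu\{h:hv\in W\}-\frac{\dim W}{\dim M_v}.
\]
It suffices to show that $f\le1/N$. Note that
\[
  f(W+W')+f(W\cap W')\ge f(W)+f(W').
\]
Let $W_0$ maximize $f$, and suppose $f(W_0)>0$. Then $W_0$ contains a vector $hv$ with $h\in\langle S\rangle$, so $W_0$ generates $M_v$. Therefore $M_v$ is the sum of $W_0$ and at most $N$ translates $gW_0$ with $g\in B_S(N)$. For each such $g$ and each $W\le M_v$, \eqref{eq:inv} and maximality give
\[
  f(W+gW_0)\ge f(W)+f(gW_0)-f(W\cap gW_0)\ge f(W)-N^{-2}.
\]
Adding the translates one at a time, we find $0=f(M_v)\ge f(W_0)-1/N$. The argument applies without change to $M^*$.
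\end{proof}

Since $\nu$ is symmetric, the bounds for $M=V$ apply equally to $h^{-1}v$ for $v\in V$ and to $\phi h$ for $\phi\in V^*$.

Call a vector of $V$ or $V^*$ \emph{wide} if it generates an $\langle S\rangle$-submodule of dimension at least $n/6$.

\begin{lemma}\label{lem:wide}
If $S$ is as in Theorem~\ref{thm:main}, then the proportion of vectors in $V$, or in $V^*$, that are not wide is at most $2q^{-n/6}$.
\end{lemma}
\begin{proof}
This is clear if $S$ is irreducible. Otherwise let $x\in S$ have minimal polynomial of degree at least $n/2$. A vector that is not wide is killed by $f(x)$ for some monic polynomial $f$ of degree $e<n/6$. Considering a cyclic summand of largest dimension shows that $\rank f(x)\ge n/2-e$. So the proportion is at most $\sum_{e<n/6}q^{2e-n/2}\le2q^{-n/6}$.
\end{proof}

When $S$ generates $G$ we can make the probability in Lemma~\ref{lem:escape} much smaller by linearizing polynomials of higher degree, as is done for escape from subvarieties in \cite{BDH,JM}.

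\begin{lemma}\label{lem:escape2}
Let $S$ generate $G$, let $0<\eps<1$, and let $K$ be an integer with $1\le K\le\eps n/2$. There is a symmetric probability measure $\nu$ on $B_S(n^{O(K)}\log q)$ such that
\[
  \nu\{h:hv\in W\}\le2(1-\eps/2)^K
\]
for every nonzero $v\in V$ and every $W\le V$ of dimension at most $(1-\eps)n$.
\end{lemma}
\begin{proof}
Let $M$ be the dual of the space of functions on $V\setminus\{0\}$ given by polynomials of degree at most $K$. Then $\binom nK\le\dim M\le(n+1)^K$. Let $e_v\in M$ be evaluation at $v$, so that $he_v=e_{hv}$. Since $G$ is transitive on $V\setminus\{0\}$, each $e_v$ generates $M$. The $e_w$ with $w\in W\setminus\{0\}$ span a space of dimension at most $\binom{\dim W+K}K$. By Lemma~\ref{lem:escape}, the probability is at most
\[
  2\binom{\dim W+K}{K}\Big/\binom nK\le2\Big(\frac{\dim W+K}{n}\Big)^K\le2(1-\eps/2)^K.\qedhere
\]
\end{proof}

\section{Comparing a generator with its neighbour}\label{sec:compare}

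\subsection{The comparison}
The following proposition involves no randomness in the generators.

\begin{proposition}\label{prop:compare}
Let $Y\subseteq G$, $z\in G$ and $t=t_{u,\phi}$. Let $m\ge1$ be an integer, let $\eta>0$, and let $\lambda$ be a probability measure on $B_Y(\ell)$ such that
\begin{enumerate}[(i)]
  \item $\lambda\{g:g^{-1}u\in W\}\le1/2$ for every $W\le V$ with $\dim W<m$;
  \item $\lambda\{g:\phi g\in W\}\le\eta$ for every $W\le V^*$ with $\dim W<2m$.
\end{enumerate}
Then at least one of the balls
\[
  B_{Y\cup\{z\}}(m(\ell+1)),\qquad B_{Y\cup\{zt\}}(m(\ell+1))
\]
contains an $(m/8)$-code of size at least $(8\eta)^{-m/4}$.
\end{proposition}
\begin{proof}
We may assume $8\eta<1$. We use the notation of Lemma~\ref{lem:ratio}, in which
\[
  u_i=w_{i-1}(z)^{-1}g_i^{-1}u,\qquad\phi_i=\phi g_iw_{i-1}(z).
\]
Choose $g_1,\dots,g_m$ in turn, drawing $g_i$ from $\lambda$ conditioned on the event that $u_i\notin\spn\{u_1,\dots,u_{i-1}\}$. By (i) this event has probability at least $1/2$. Hence by (ii), given $g_1,\dots,g_{i-1}$, the probability that $\phi_i$ lies in a prescribed subspace of dimension less than $2m$ is at most $2\eta$.

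Let $R'$ be any possible value of $R$. We claim that
\begin{equation}\label{eq:ball}
  \P\big(d(R,R')\le m/2\big)\le(8\eta)^{m/2}.
\end{equation}
Let $W'$ be the row space of $R'-1$, which has dimension at most $m$. Call $i$ \emph{stale} if $\phi_i\in W'+\spn\{\phi_1,\dots,\phi_{i-1}\}$. The probability that at least $m/2$ indices are stale is at most $2^m(2\eta)^{m/2}=(8\eta)^{m/2}$. If fewer are stale, then by Lemma~\ref{lem:ratio}(b) the rows of $R-1$ span a space of dimension greater than $m/2$ modulo $W'$. Modulo $W'$ they agree with the rows of $R-R'$, so $d(R,R')>m/2$. This proves \eqref{eq:ball}.

Now let $\mathcal C$ and $\mathcal C'$ be maximal $(m/8)$-codes in the two balls. To each outcome $(g_1,\dots,g_m)$ assign an element of $\mathcal C$ at distance less than $m/8$ from $w_m(z)$, and an element of $\mathcal C'$ at distance less than $m/8$ from $w_m(zt)$. If two outcomes receive the same pair, then their values of $R=w_m(z)^{-1}w_m(zt)$ are at distance less than $m/4+m/4$. By \eqref{eq:ball}, each pair is therefore received with probability at most $(8\eta)^{m/2}$. Thus $|\mathcal C||\mathcal C'|\ge(8\eta)^{-m/2}$.
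\end{proof}

\subsection{A large ball}
We apply the comparison twice. The first application uses only $S$, and the second uses the code supplied by the first.

\begin{proposition}\label{prop:large}
Assume $n>C$ and $\log q\le n^{1/3}$. Let $S$ be as in Theorem~\ref{thm:main}, let $z_1,z_2\in G$, and let $t_1,t_2$ be independent random transvections. Then with probability at least $1-e^{-cn}$,
\[
  |B_{S\cup\{z_1t_1,z_2t_2\}}(n^{15})|\ge\exp(cn^2/\log q).
\]
\end{proposition}
\begin{proof}
Let $\nu$ be given by Lemma~\ref{lem:escape} for $M=V$. It is supported on $B_S(n^{11})$.

Let $m_1=\lfloor n/400\rfloor$. If $u$ and $\phi$ are wide, then Proposition~\ref{prop:compare} applies with $Y=S$, $\lambda=\nu$, $m=m_1$ and $\eta=1/32$, because $2m_1/(n/6)\le1/32$. By Lemma~\ref{lem:wide}, a uniform nonzero $u$ is wide with probability $1-O(q^{-n/6})$, and the covectors that are not wide have density at most $2q^{1-n/6}$ in $u^\perp$. Put $Y_1=S\cup\{z_1t_1\}$. By Lemma~\ref{lem:sym}, with probability at least $1-e^{-cn}$ the ball $B_{Y_1}(n^{12})$ contains an $(m_1/8)$-code $\mathcal C$ of size at least $2^{m_1/2}$. Condition on a value of $t_1$ for which this holds.

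Let $h,b,b'$ be independent, with $h$ drawn from $\nu$ and $b,b'$ uniform in $\mathcal C$, and let $\lambda$ be the law of $hb$. Fix a wide vector $u$, and for $\phi\in u^\perp$ define
\[
  K(\phi)=\P(\phi hb=\phi hb').
\]
For fixed $h$ and $b\ne b'$, the proportion of $\phi\in u^\perp$ with $\phi h(b-b')=0$ is at most $q^{1-m_1/8}$. Hence, putting $\kappa=n/10^5$, the average of $K$ over $u^\perp$ is at most
\[
  2^{-m_1/2}+q^{1-m_1/8}\le e^{-8\kappa}.
\]
So $K(\phi)\le e^{-4\kappa}$ outside a set $E\subseteq u^\perp$ of density at most $e^{-4\kappa}$.

Let $m=\lfloor\kappa/\log q\rfloor$. Condition (i) of Proposition~\ref{prop:compare} holds for $\lambda$, because $(hb)^{-1}u\in W$ means $h^{-1}u\in bW$, and $m/(n/6)\le1/2$. If $\phi\notin E$ and $\dim W<2m$, then the Cauchy--Schwarz inequality, first in $b$ and then in $h$, gives
\[
  \lambda\{g:\phi g\in W\}\le\big(|W|\,K(\phi)\big)^{1/2}\le e^{-\kappa}.
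\]
So (ii) holds with $\eta=e^{-\kappa}$, and $(8\eta)^{-m/4}\ge\exp(cn^2/\log q)$. Proposition~\ref{prop:compare} with $Y=Y_1$ and Lemma~\ref{lem:sym} now finish the proof.
\end{proof}

\section{Obtaining an element of minimal degree}\label{sec:minimal}

If a product set $BzB$ is small, then there is a relation in which $z$ occurs only twice. Perturbing $z$ turns the relation into an element of degree at most $2$. When $B$ is large there are so many relations that we can ask for a transvection.

\begin{proposition}\label{prop:double}
Let $B\subseteq B_Y(\ell)$ satisfy $|B|\ge q^{6rn}$, where $r\ge1$ is an integer. Let $z\in G$ and $x=zt$, where $t$ is a random transvection. Then with probability at least $1-q^{1-r}$, either $|BxB|\ge|B|^{3/2}$ or $B_{Y\cup\{x\}}(4\ell+2)$ contains a transvection.
\end{proposition}
\begin{proof}
Write $t=t_{u,\phi}$ and condition on $u$. We may assume that there is some $z'=zt_{u,\phi_0}$ with $|Bz'B|<|B|^{3/2}$, as otherwise the first alternative always holds. Then $x=z't_{u,\psi}$, where $\psi=\phi-\phi_0$ is uniform in $u^\perp$.

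The map $(a,b)\mapsto(az'b,\,b^{-1}u)$ on $B\times B$ has a fibre of size greater than $|B|^{1/2}q^{-n}\ge q^{2rn}$. Within a fibre, $b$ determines $a$. There are fewer than $q^{2rn}$ matrices of rank less than $r$. So we can find $a,b,a',b'\in B$, not depending on $\psi$, such that
\[
  az'b=a'z'b',\qquad b^{-1}u=b'^{-1}u,\qquad d(b,b')\ge r.
\]
Put $v=b^{-1}u$. We have $axb=az'b\,(1+v\psi b)$, and likewise for $a',b'$. Since $\psi bv=\psi b'v=\psi u=0$,
\[
  (a'xb')^{-1}(axb)=(1-v\psi b')(1+v\psi b)=1+v\,\psi(b-b').
\]
This is a transvection unless $\psi(b-b')=0$, which has probability at most $q^{1-r}$.
\end{proof}

For small $B$ we settle for support at most $2$.

\begin{proposition}\label{prop:square}
Let $B\subseteq B_Y(\ell)$ consist of at least two elements, no two of them proportional. Let $z\in G$ and $x=zt$, where $t$ is a random transvection. Then with probability at least $3/4$, either no two of the $|B|^2$ products $axb$ with $a,b\in B$ are proportional, or $B_{Y\cup\{x\}}(4\ell+2)$ contains a noncentral element of support at most $2$.
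\end{proposition}
\begin{proof}
If $\rank(\lambda b-b')\le2$ for some distinct $b,b'\in B$ and some $\lambda\in\F_q$, then $b^{-1}b'$ is an element of the required kind. So assume that all these ranks are at least $3$. In particular $n\ge3$.

Condition on $u$ as before. We may assume that $x=z't_{u,\psi}$ with $\psi$ uniform in $u^\perp$, where $az'b=\beta a'z'b'$ for some scalar $\beta$ and some $(a,b)\ne(a',b')$. Necessarily $b\ne b'$. With $v=b^{-1}u$ and $v'=b'^{-1}u$, we have
\[
  (a'xb')^{-1}(axb)=\beta\,(1+v'\psi b')^{-1}(1+v\psi b).
\]
This element has support at most $2$. As $n\ge3$, it is central only if $v\psi b=v'\psi b'$. If $v$ and $v'$ are not proportional, this forces $\psi=0$. If $v=\lambda v'$, it forces $\psi(\lambda b-b')=0$. In both cases the probability is at most $q^{-2}\le1/4$.
\end{proof}

We can now carry out the first two of Pyber's tasks.

\begin{theorem}\label{thm:transvection}
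In the situation of Theorem~\ref{thm:main}, assume $n>C$ and $\log q\le n^{1/3}$. Then $B_X(n^C)$ contains a transvection with probability at least $1-e^{-cn/\log q}$.
\end{theorem}
\begin{proof}
Let $x_i=z_it_i$. By Proposition~\ref{prop:large}, with probability at least $1-e^{-cn}$ the ball $B_2=B_{S\cup\{x_1,x_2\}}(n^{15})$ satisfies $\log|B_2|\ge c_1n^2/\log q$ for an absolute $c_1>0$. For $i\ge3$ put $B_i=B_{i-1}x_iB_{i-1}$. This set has at least $|B_2|$ elements, lies in $B_X(2^in^{15})$, and depends only on $t_1,\dots,t_i$. Choose $J=O(\log\log(8q))$ such that
\[
  (3/2)^J\,c_1n^2/\log q>n^2\log q>\log|G|.
\]
We may assume $J+2\le k$. Apply Proposition~\ref{prop:double} to $B_{i-1}$ and $x_i$ for $i=3,\dots,J+2$, with
\[
  r=\lfloor c_1n/(6\log^2q)\rfloor\ge cn^{1/3}.
\]
With probability at least $1-Jq^{1-r}\ge1-e^{-cn/\log q}$, its conclusion holds every time. The first alternative cannot hold $J$ times, by the choice of $J$. So there is a transvection of length $O(2^Jn^{15})=n^{O(1)}$.
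\end{proof}

\begin{theorem}\label{thm:support}
In the situation of Theorem~\ref{thm:all}, with probability at least $1-e^{-ck}$ the ball $B_X(C\log|G|)$ contains a noncentral element of support at most $2$.
\end{theorem}
\begin{proof}
Expose the elements $x_i=z_it_i$ one at a time, maintaining a set $B$ of pairwise nonproportional elements. Initially $B=\{1\}$. While $|B|=1$, call a step \emph{successful} if $x_i$ is noncentral, and in that case put $B=\{1,x_i\}$. For each $u$ at most one element $z_it_{u,\phi}$ is central, so success has probability at least $1/2$. Once $|B|\ge2$, call a step successful if the conclusion of Proposition~\ref{prop:square} holds. In that case stop if the second alternative holds, and otherwise replace $B$ by $Bx_iB$. Unsuccessful steps leave $B$ alone.

After $j\ge1$ successes without stopping, $B\subseteq B_X(2^j-1)$ and $|B|=2^{2^{j-1}}$. So we stop after at most $2+\log_2\log_2|G|$ successes, with an element of length $O(\log|G|)$. Given the past, each step succeeds with probability at least $1/2$. Since $k\ge C\log\log|G|$, Hoeffding's inequality shows that we stop with probability at least $1-e^{-ck}$.
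\end{proof}

\section{Two perturbed generators}\label{sec:two}

In Section~\ref{sec:compare} we lost constant factors in the exponent, and we made up for them with more generators. Here we avoid the loss. Fix the absolute constants
\[
  \eps=\frac1{100\max(1,C_0)},\qquad s=\lceil1/\eps\rceil,\qquad r=5s,
\]
where $C_0$ is as in Theorem~\ref{thm:ekl}. Throughout this section $n>C$ and $\log q\le cn$. We identify $V^s$ with the space of $n\times s$ matrices.

\subsection{The action on $s$-tuples}
The first perturbed generator makes the orbit of an $s$-tuple nearly as large as possible. We follow a trajectory and reveal the perturbation only where it is needed, in the manner of the queries in \cite{FJRST,EJ}.

\begin{proposition}\label{prop:tuples}
Let $S$ generate $G$, let $z\in G$, and let $t$ be a random perturbation of rank $r$. Let $\omega\in V^s$ have linearly independent columns. Then with probability at least $1-q^{-n}$,
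\[
  |B_{S\cup\{zt\}}(n^{C\log q})\,\omega|\ge q^{(1-4\eps)sn}.
\]
\end{proposition}
\begin{proof}
Condition on the subspace in the definition of $t$, and let the columns of the $n\times r$ matrix $U$ be a basis for it. Then $t=1+U\Phi$, where $\Phi$ is uniform among the $r\times n$ matrices with $\Phi U=0$. Put
\[
  m=\lfloor(1-\eps)n/r\rfloor,\qquad D=r+1+(rs+1)/\eps.
\]
By Lemma~\ref{lem:escape2} with $K=O(\log q)$, there is a symmetric measure $\nu$ on $B_S(n^{O(\log q)})$ that sends any nonzero vector into any subspace of dimension at most $(1-\eps)n$ with probability at most $q^{-D}$.

Draw $g_1,\dots,g_m$ independently from $\nu$, and use the notation \eqref{eq:word}. Let $\omega_i=w_i(zt)\omega$. To compute $\omega_i$ from $\omega_{i-1}$ we need to know only the $r\times s$ matrix $\alpha_i=\Phi g_i\omega_{i-1}$, because $\omega_i=z(g_i\omega_{i-1}+U\alpha_i)$. By induction,
\begin{equation}\label{eq:end}
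  w_m(z)^{-1}\omega_m=\omega+\sum_{i=1}^mU_i\alpha_i,\qquad\text{where }U_i=p_i^{-1}U.
\end{equation}

Run this experiment twice, with the same $\Phi$ and independent draws from $\nu$. We will show that the two endpoints agree with probability at most $q^{-(1-3\eps)sn}$. Condition on the draws and the matrices $\alpha_i$ of the first run, and let $\omega^*$ be its endpoint. From now on all notation refers to the second run.

Let $L_{i}$ be the span of the columns of $U$ and of all vectors at which $\Phi$ has been evaluated, in the first run and in the first $i$ steps of the second. Then $\dim L_i\le r+2sm\le n/2$. Call step $i$ \emph{bad} if at least one of the following occurs:
\begin{itemize}
  \item the columns of $g_i\omega_{i-1}$ are linearly dependent modulo $L_{i-1}$;
  \item the columns of $U_i=w_{i-1}(z)^{-1}g_i^{-1}U$ are linearly dependent modulo those of $U_1,\dots,U_{i-1}$.
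\end{itemize}
Both $\omega_{i-1}$ and $U$ have independent columns, and $rm\le(1-\eps)n$. Taking a union bound over linear combinations of columns, we see that step $i$ is bad with probability at most $(q^s+q^r)q^{-D}\le q^{r+1-D}$, given the previous steps. So the probability of at least $\eps m$ bad steps is at most
\[
  2^mq^{(r+1-D)\eps m}\le q^{-rsm}.
\]

Next condition on $g_1,\dots,g_m$. Whether step $i$ is bad now depends only on $\alpha_1,\dots,\alpha_{i-1}$. If it is not bad, then $\alpha_i$ is uniformly distributed given these. So any one sequence $(\alpha_1,\dots,\alpha_m)$ with fewer than $\eps m$ bad steps has probability at most $q^{-(1-\eps)rsm}$. If there is such a sequence at all, then the columns of $U_1,\dots,U_m$ span a space of dimension at least $(1-\eps)rm$. By \eqref{eq:end}, at most $q^{\eps rsm}$ sequences then lead to $\omega_m=\omega^*$. Altogether, for large $n$,
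\[
  \P(\omega_m=\omega^*)\le q^{-rsm}+q^{-(1-2\eps)rsm}\le q^{-(1-3\eps)sn}.
\]

By Markov's inequality, for all but a proportion $q^{-\eps sn}\le q^{-n}$ of the choices of $\Phi$, the two endpoints agree with conditional probability at most $q^{-(1-4\eps)sn}$. For such $\Phi$ the endpoint takes at least $q^{(1-4\eps)sn}$ values.
\end{proof}

\subsection{From tuples to the group}
For the second generator we compare $s+1$ neighbours at once. Only one of the $s+1$ factors is then wasted.

\begin{proposition}\label{prop:many}
Let $Y$ generate $G$ and let $z\in G$. Let $\phi\in V^*$ be nonzero, and let $\omega=(v_1,\dots,v_s)\in(\ker\phi)^s$ satisfy $|B_Y(\ell)\omega|\ge q^{(1-4\eps)sn}$. Put $y_0=z$ and $y_j=zt_{v_j,\phi}$ for $1\le j\le s$. Then for some $j\in\{0,\dots,s\}$,
\[
  |B_{Y\cup\{y_j\}}(n(\ell+n^2+1))|\ge q^{(1-7\eps)n^2}.
\]
\end{proposition}
\begin{proof}
Since $G$ spans $\End(V)$, the ball $B_Y(n^2)$ contains a basis $A$ of $\End(V)$. Choose a set $B\subseteq B_Y(\ell)$ of size $N\ge q^{(1-4\eps)sn}$ such that the tuples $b^{-1}\omega$, $b\in B$, are distinct.

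We build sequences $g_1,\dots,g_n$ for which the covectors $\phi_i=\phi p_i$ are linearly independent. Suppose $g_1,\dots,g_{i-1}$ have been chosen. For each $b\in B$ there is some $a\in A$ such that
\[
  \phi\,ba\,w_{i-1}(z)\notin\spn\{\phi_1,\dots,\phi_{i-1}\}.
\]
One and the same $a$ works for at least $N/n^2$ elements $b$, and we allow $g_i=ba$ for each of these. The resulting tuples $p_i^{-1}\omega=w_{i-1}(z)^{-1}a^{-1}b^{-1}\omega$ are distinct. In this way we get at least $(N/n^2)^n$ sequences, and the data $(p_1^{-1}\omega,\dots,p_n^{-1}\omega)$ differ from one sequence to another.

By Lemma~\ref{lem:ratio}(c), these data are determined by $\phi_1,\dots,\phi_n$ together with the elements $w_n(y_0),\dots,w_n(y_s)$. There are at most $q^{n^2}$ possibilities for the covectors. Hence the product of the sizes of the $s+1$ balls is at least
\[
  (N/n^2)^nq^{-n^2}\ge q^{((1-4\eps)s-2)n^2}.
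\]
Finally, $((1-4\eps)s-2)/(s+1)\ge1-4\eps-3/(s+1)\ge1-7\eps$.
\end{proof}

\section{Diameter of the Cayley graph}\label{sec:diameter}

It remains to combine the preceding sections with the quoted results. We use repeatedly that $\diam\Cay(G,X)\le\ell\cdot\diam\Cay(G,B_X(\ell))$.

\subsection{Arbitrary generators}
We prove Theorem~\ref{thm:all}. By Theorem~\ref{thm:support}, with probability at least $1-e^{-ck}$ there is a noncentral element $g\in B_X(C\log|G|)$ with $\supp g\le2$. Suppose $X$ generates $G$. Then some $x\in X$ does not commute with $g$, and
\[
  1\le\deg[g,x]=\rank(gx-xg)\le2\supp g\le4.
\]
Theorem~\ref{thm:jm} now gives $\diam\Cay(G,X)\le(\log|G|)^{O(1)}$.

\subsection{$O(\log\log q)$ perturbed generators}
We prove Theorem~\ref{thm:main}. If $n>C$ and $\log q\le n^{1/3}$, then both assertions follow from Theorems~\ref{thm:transvection} and~\ref{thm:tv}. The exceptional probability is at most $\exp(-cn^{2/3})$, which tends to zero as $|G|\to\infty$ in this range.

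In all other cases $\log\log|G|=O(\log\log(8q))$. So Theorem~\ref{thm:all} applies, and the exceptional probability is at most $e^{-ck}\le(\log|G|)^{-c}$.

\subsection{Two perturbed generators}
We prove Theorem~\ref{thm:two}, with $\eps,s,r$ as in Section~\ref{sec:two}. Let $Y=S\cup\{z_1t_1\}$, let $\ell=n^{C\log q}$ be the radius in Proposition~\ref{prop:tuples}, and put $\ell'=n(\ell+n^2+1)$. Write $t_2=t_{v,\phi}$, with $\phi\ne0$ uniform and $v\in\ker\phi$ uniform. Given $t_1$ and $\phi$, call $v\in\ker\phi$ \emph{slow} if
\[
  |B_{Y\cup\{z_2t_{v,\phi}\}}(\ell')|<q^{(1-7\eps)n^2},
\]
and let $\beta=\beta(t_1,\phi)$ be the proportion of slow vectors in $\ker\phi$.

Choose $v_0,\dots,v_s\in\ker\phi$ uniformly and independently, and put
\[
  \omega=(v_1-v_0,\dots,v_s-v_0).
\]
This tuple is independent of $t_1$, and its columns are linearly dependent with probability at most $q^{s+1-n}$. So, by Proposition~\ref{prop:tuples}, with probability at least $1-2q^{s+1-n}$ we have $|B_Y(\ell)\omega|\ge q^{(1-4\eps)sn}$. When this holds, Proposition~\ref{prop:many} with $z=z_2t_{v_0,\phi}$ shows that $v_0,\dots,v_s$ are not all slow. Hence
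\[
  \E\beta\le(\E\beta^{s+1})^{1/(s+1)}\le(2q^{s+1-n})^{1/(s+1)}\le q^{-cn}.
\]

Thus, with probability at least $1-q^{-cn}$, the ball of radius $\ell'$ with respect to $X=S\cup\{z_1t_1,z_2t_2\}$ has density at least $q^{-7\eps n^2}$ in $G$. By Theorem~\ref{thm:ekl}, $B_X(4\ell')$ then contains a conjugate of a subgroup $\SL_j(q)$ of density at least $q^{-n^2/10}$. In particular $j\ge2$, so $B_X(4\ell')$ contains a transvection. Theorem~\ref{thm:tv} gives
\[
  \diam\Cay(G,X)\le4\ell'(n\log 2q)^{O(1)}=n^{O(\log q)},
\]
as required.

\begin{remark}
For the size of the ball, the argument leaves only a small exceptional set among the neighbours of a given generator. It has no way of telling whether the given generator belongs to that set. This is what separates the results above from the full conjecture.
\end{remark}

\end{document}
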